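# Limits to localization in guiding systems with arbitrarily sharp corrugated boundaries: geometric versus Anderson-type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transmission through a multimode hard-wall waveguide with a corrugation of small amplitude σ is analyzed with errors controlled uniformly in the wall slope and the corrugated length L. Every such wall is shown to be exactly equivalent to a nonlocal potential of norm O(σ). The previously predicted "entropic" cut-off of channels by sharp asperities therefore does not occur. Three results replace it. First, the largest attenuation that any wall can produce at one frequency is of order σL, and its exact coefficient is found. Second, the logarithmic transmittance averaged over a frequency band is O(σ²L) and obeys a sum rule valid at all lengths. Third, the leading asymptotics of all the localization lengths is obtained for random walls of arbitrary sharpness. The sharpness enters only through the power spectrum of an electrostatically smoothed profile, and at fixed sharpness the lengths grow as σ⁻³.

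*Keywords:* wave localization; multimode waveguide; steep surface roughness; sum rule; Lyapunov exponents

## 1. Introduction

Scattering by imperfect walls limits the conductance of quantum wires and the range of acoustic and microwave guides, and in long samples it ends in localization [1]. Most quantitative results on it come from straightening the walls and expanding in their displacement and its derivatives. This approach has led to the notion of square-gradient scattering [2,3]. When it is applied to stepped walls, the steps have to be smeared [4].

A rigorous version was given in Ref. [5] for twice differentiable walls of small slope, in the forward-scattering approximation and on lengths of the order of the inverse squared amplitude. Localization has been proved near the bottom of the spectrum for guides of random width [6] and, recently, of random wall impedance [7]. Weak-disorder asymptotics of transfer matrices and Lyapunov exponents are available for lattice strips with bulk disorder [8,9].

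Tarasov and Shostenko [10], following a study of periodic walls [11], addressed walls of small amplitude σ and arbitrary sharpness Ξ ∼ σ/r_c, where r_c is the correlation radius. They concluded that the mean square slope creates a barrier which closes the channels one by one, and closes all of them at a finite Ξ. The surviving channels were found to decouple, to carry at most a quarter of the conductance quantum each in the multimode regime, and to localize on a length proportional to 1/(r_cΞ⁴).

In the present paper this problem is solved without differentiating the wall profile. The conclusions just listed turn out to fail as σ → 0. We find instead the strongest localization that a wall of given amplitude can produce at one frequency, Eq. (15), a sum rule that limits it over a band, Eq. (20), and the localization lengths for random walls, Eq. (24).

Several ingredients have precedents. Equation (7) is a version of Hadamard's variational formula, which Kozlov [12] extended to eigenvalues in nonsmooth domains. Boundary layers over steep random walls are used in fluid mechanics [13]. Evanescent modes are eliminated by a linear form of the center-manifold reduction [14], and the averaging in Appendix D follows the idea of the diffusion approximation [15]. In one-dimensional media, the optimality of Bragg-type structures [16] and sum rules for the logarithmic transmittance [17,18] are known. To our knowledge, Eqs. (15), (20) and (24) are new for waveguides with walls of unrestricted slope.

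## 2. Statement of the problem

Let S be the strip |y| < w/2, and let S_± be the strips |y| < w/2 ± σ. The guide is any open set Ω such that

$$S_-\subset\Omega\subset S_+ .\tag{1}$$

Vertical steps, thin fins and overhangs are allowed. A guide of length L coincides with S outside 0 ≤ z ≤ L. The wave obeys (Δ+k²)u = 0 in Ω, with the Dirichlet condition understood in the usual weak sense.

The modes of S are χ_n(y) = (2/w)^{1/2} sin[πn(y/w+1/2)], with k_n² = k² − (πn/w)². We fix k with N < kw/π < N+1, so that N ≥ 1 modes propagate. In units of the conductance quantum,

$$g=\sum_{n=1}^N T_n,\qquad T_n=\cosh^{-2}x_n,\qquad x_1\ge\dots\ge x_N\ge0,\tag{2}$$

where $e^{\pm x_n}$ are the singular values of the transfer matrix [1].

We call k *generic* if k₁,…,k_N are linearly independent over the rationals. The functions k_n(k) are analytic and have different branch points, so only countably many k are excluded, and none if N = 1.

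In estimates, lengths are measured in units of w, L ≥ 1, and σ is sufficiently small. The constants C, c > 0 depend only on kw. All deterministic estimates are uniform in Ω and L.

The wall will enter through its *effective profile* ζ_±(z). To define ζ₊, remove the lower wall and take the bounded harmonic function that equals the displacement y − w/2 on the upper wall. Then ζ₊(z) is its value at the point (z, w/2−2σ). Equivalently, ζ₊(z) is the mean wall displacement at the place where a Brownian particle released from that point first hits the wall. The profile ζ₋ is defined by reflection. At any slope,

$$|\zeta_\pm(z)|\le\sigma .\tag{3}$$

The particle is absorbed no later than on the line y = w/2+σ, so the harmonic measures of a half-plane give two bounds. It travels a distance t along z with probability at most Cσ/t. It reaches a given piece of the wall layer, of length ℓ ≥ σ and at distance t ≥ ℓ, with probability at most Cσℓ/t².

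## 3. The slope-independent effective potential

Let B_Ω be the inverse of the Dirichlet operator −Δ in Ω, extended by zero to L²(S₊), and put V = B_Ω − B_S. The static Green function increases with the domain. By (1), the kernel of V is therefore bounded in modulus by the difference of the Green functions of S₊ and S₋.

Multiply this difference by $e^{\pm\mu(z-z')}$, with μ = π/2w. The resulting kernel is nonnegative and invariant under translations along z, so its operator norm equals that of its integral over z. This integral is the difference of the Green functions of −∂_y² − μ² on intervals of lengths w ± 2σ, which is O(σ). Hence

$$\|e^{\pm\mu z}Ve^{\mp\mu z}\|\le C\sigma .\tag{4}$$

For bounded solutions, the wave equation and the boundary condition together are equivalent to u = k²B_Ωu. Put v = (1−k²V)u. Then v = k²B_Su, so v vanishes on the *straight* walls and satisfies

$$(\Delta+k^2+U)v=0\ \text{ in }S,\qquad U=k^4V(1-k^2V)^{-1}.\tag{5}$$

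These steps are reversible, and U is real and symmetric.

Let 1_j be the indicator of the slab j ≤ z < j+1. Let Ω′ be a second guide, and t_i the distance from slab i to the set where Ω and Ω′ differ. For some c₀ > 0, which we take smaller than |k_{N+1}|/2,

$$\|1_iU1_j\|\le C\sigma e^{-2c_0|i-j|},\qquad \|1_i(U-U')1_j\|\le C\sigma e^{-2c_0(|i-j|+t_i)} .\tag{6}$$

The first bound follows from (4), and the second is proved in Appendix A. The same bounds hold for V. With Ω′ = S they show that u − v decays in the leads, so (5) has exactly the scattering matrix of the original problem.

Appendix A also gives the blocks of U between propagating modes. As operators on L²(ℝ),

$$U_{nm}=2k^4\sqrt{k_nk_m}\;R_nX_{nm}R_m+O(\sigma^2),\qquad R_n=\big[(\pi n/w)^2-\partial_z^2\big]^{-1},\tag{7}$$

$$X_{nm}(z)=\frac12\sum_\pm e_n^\pm e_m^\pm\,\zeta_\pm(z)=\frac{\pi^2nm}{w^3\sqrt{k_nk_m}}\big[\zeta_-(z)+(-1)^{n+m}\zeta_+(z)\big].\tag{8}$$

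Here $e_n^\pm=\chi_n'(\pm w/2)/\sqrt{k_n}$. Their common square $e_n^2=2\pi^2n^2/(w^3k_n)$ increases with n.

## 4. The transfer matrix evaluation

Let v be a real solution of (5), with mode components v_n(z). For n ≤ N define

$$a_n(z)=\frac{e^{-ik_nz}}{2\sqrt{k_n}}\,(k_nv_n-i\partial_zv_n),\qquad\text{so that}\qquad \partial_za_n=\frac{ie^{-ik_nz}}{2\sqrt{k_n}}\,(Uv)_n .\tag{9}$$

Given a point s and a vector a ∈ ℂ^N, let $v_a=\sum_n\chi_n(a_ne^{ik_nz}+\text{c.c.})/\sqrt{k_n}$ be the free wave. Use the norm $\|v\|_s=\sup_je^{-c_0|j-s|}\|1_jv\|$. A solution of finite norm with a(s) = a is the same thing as a solution of

$$v=v_a+\mathcal K_sUv .\tag{10}$$

On a propagating mode, $\mathcal K_sf=-k_n^{-1}\int_s^z\sin[k_n(z-z')]f(z')\,dz'$. On an evanescent mode, $\mathcal K_s$ is convolution with $e^{-|k_nz|}/2|k_n|$.

In this norm $\mathcal K_s$ is bounded and U is O(σ). Thus (10) has a unique solution, and ‖v‖_s ≤ C|a|. Finiteness of the norm does not depend on s, so the amplitudes at one point determine the whole solution, including its evanescent part.

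This defines a real-linear map a(s) ↦ a(z), also for guides corrugated along their entire length. After a change of amplitudes by a factor 1+O(σ), which tends to 1 in the leads, the map becomes a symplectic matrix M(z,s) ∈ Sp(2N,ℝ), with M(z,s) = M(z,z′)M(z′,s). Appendix B establishes three properties.

(i) M(z,s) = 1+O(σ) for |z−s| ≤ 1.

(ii) If two guides coincide between s−t and z+t, then

$$M'(z,s)=\big[1+O(\sigma e^{-ct})\big]\,M(z,s)\,\big[1+O(\sigma e^{-ct})\big].$$

The right-hand factor can be omitted if they coincide everywhere to the left of z+t.

(iii) For a window of length b with 1 ≤ b ≤ σ^{−1/2},

$$M(s+b,s)=1+\int_s^{s+b}\!A(z)\,dz+\sum_\pm\int\!\beta_\pm(z)\zeta_\pm(z)\,dz+O\big(\sigma^2(b+|\ln\sigma|)^2\big),\tag{11}$$

$$(A(z)a)_n=i\sum_mX_{nm}(z)\big[e^{-i(k_n-k_m)z}a_m+e^{-i(k_n+k_m)z}\bar a_m\big].\tag{12}$$

The matrices β_± are bounded, do not depend on Ω, and decay exponentially away from the two ends of the window.

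The transfer matrix of a finite guide is M(∞,−∞). By (ii), it differs from M(L,0) by factors 1+O(σ). The junctions with the leads thus change each x_n by only O(σ).

## 5. The conductance evaluation

### 5.1. Geometric localization

Property (i) already gives x₁ ≤ CσL, and therefore

$$g\ge N-C\sigma^2L^2 .\tag{13}$$

At fixed L and any sharpness, g → N as σ → 0. This excludes both the entropic cut-off and the quarter-quantum steps of Ref. [10]. For a Gaussian profile, (13) is applied to each realization with σ replaced by the largest displacement, which typically exceeds the rms value only by a logarithmic factor. For smooth walls the local-mode equations of Ref. [10] describe the same problem as (5), so their slope-dependent barrier must be cancelled by their intermode terms.

We now find the best coefficient in the bound on x₁. In this subsection k is generic, and o(1) refers to σ → 0 and L → ∞ in any mutual relation. Take b = min(L^{1/2}, σ^{−1/2}). The last two terms of (11) are then o(σb).

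Put $c_\pm(z)=\sum_ne_n^\pm a_ne^{ik_nz}$. Equations (3), (8) and (12) give

$$\operatorname{Re}\sum_n\bar a_n(Aa)_n=\frac12\sum_\pm\zeta_\pm\operatorname{Im}c_\pm^2\le\frac\sigma2\sum_\pm|\operatorname{Im}c_\pm^2| .\tag{14}$$

By Weyl's equidistribution theorem, the window average of |Im c_±²| tends to its average over N independent phases, uniformly in s and in unit vectors a. The overall phase of c_± is then uniformly distributed. This average therefore equals $(2/\pi)\sum_ne_n^2|a_n|^2$, which is at most $(2/\pi)e_N^2$. It follows that $\ln\|M(s+b,s)\|\le[2e_N^2/\pi+o(1)]\sigma b$. Multiplying the window matrices gives the upper bound in

$$\boxed{\ \sup_\Omega x_1=[\kappa+o(1)]\,\sigma L,\qquad \kappa=\frac{4\pi N^2}{k_Nw^3}.\ }\tag{15}$$

In particular, *every transmission eigenvalue of every guide (1) is at least cosh⁻²{[κ+o(1)]σL}.* For nongeneric k, the inequality |Im c²| ≤ |c|² gives the same upper bound with πκ/2 in place of κ.

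To prove the lower bound, consider the symmetric guides |y| < w/2 + ξ(z) with

$$\xi=\sigma\operatorname{sign}\sin2k_Nz\qquad\text{or}\qquad \xi=2\kappa'\sigma\sum_ne_n^{-2}\sin2k_nz,\quad \kappa'=\Big(2\sum_ne_n^{-2}\Big)^{-1}.\tag{16}$$

Both have |ξ| ≤ σ. By the first probability bound of Section 2, the window average of |ζ_± − ξ| is o(σ).

For generic k, averaging (12) leaves the map $a_n\mapsto\tilde\kappa\sigma\bar a_n$ on a set 𝒩 of channels, and zero on the others. For the first profile, 𝒩 = {N} and $\tilde\kappa=\kappa$. For the second, 𝒩 contains all channels and $\tilde\kappa=\kappa'$. Over one window the quadratic form

$$Q(a)=\operatorname{Re}\sum_{n\in\mathcal N}a_n^2-\sum_{n\notin\mathcal N}|a_n|^2$$

increases by $\sigma b\,[\,2\tilde\kappa\sum_{\mathcal N}|a_n|^2+o(1)|a|^2]$.

Where Q ≥ 0, both Q and |a|²/2 are at most $\sum_{\mathcal N}|a_n|^2$. So Q grows by at least the factor $1+[2\tilde\kappa-o(1)]\sigma b$ per window. Also Q ≤ |a|², with equality for real vectors supported on 𝒩. By the minimax principle, at least |𝒩| of the x_n exceed $[\tilde\kappa-o(1)]\sigma L$.

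The square wave thus attains (15). The second profile attenuates all channels at once:

$$g\le4N\exp\{-2[\kappa'-o(1)]\sigma L\}.\tag{17}$$

The shortest corrugation that can shut off the guide at a given frequency therefore has a length of exact order 1/σ. This order is reached by Bragg reflection from a wall of *small* slope.

### 5.2. Localization in a frequency band

The profiles (16) are tuned to one frequency. To see what is possible over a band, let φ(k) ≥ 0 be a smooth weight with unit integral, supported strictly between two consecutive thresholds. Constants may now depend on φ.

Write the transfer matrix in the variables $p_n^\pm=(k_nv_n\mp i\partial_zv_n)/2\sqrt{k_n}$, and call its blocks P_{±±}. The construction of Section 4 is analytic in k for |Im k| ≤ η₀, where η₀ is fixed so that |Im k_n| < c₀/2.

A step of unit length has the matrix $\operatorname{diag}(e^{ik_n},e^{-ik_n})+O(\sigma)$. For real k it conserves the flux |p⁺|² − |p⁻|². For η = Im k > 0 the diagonal part lowers the flux by at least cη|p|². The remaining change vanishes at η = 0, so by Cauchy's estimate it is O(ση)|p|². Hence the flux cannot increase.

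Consequently the recursion for the reflection matrix,

$$\varrho\mapsto(P_{++}\varrho+P_{+-})(P_{-+}\varrho+P_{--})^{-1},$$

preserves ‖ϱ‖ ≤ 1. One step also gives a norm of at most (1−cη)‖ϱ‖ + Cσ. The reflection matrix of any stretch of length l, seen from either side, is thus analytic and obeys

$$\|\varrho\|\le\min(1,\ C\sigma l,\ C\sigma/\eta).\tag{18}$$

First let L be an integer, and compute the x_n from M(L,0). Divide the guide into windows of length b = ⌊min(L, σ^{−1/2})⌋, the last possibly shorter. Let $P^{(j)}$ be the matrix of window j, and $r_j=-(P^{(j)}_{--})^{-1}P^{(j)}_{-+}$ its reflection matrix from the left. Let ϱ_j be the reflection matrix from the right of all preceding windows.

The block P₋₋ of the whole guide is the product of the factors $P^{(j)}_{--}(1-r_j\varrho_j)$. For real k this gives

$$\sum_n\ln\frac1{T_n}=\sum_j\ln|\det P^{(j)}_{--}|^2+2\operatorname{Re}\sum_j\ln\det(1-r_j\varrho_j).\tag{19}$$

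By (18), each term of the last sum is analytic and at most Cσ²/η² in modulus. Extend φ to complex k as φ + iηφ′ − η²φ″/2, cut off smoothly at η ∼ η₀. The $\bar\partial$-derivative of this extension is O(η²). By Stokes' formula, each such term then has band average O(σ²).

In the first sum we use $P_{--}P_{--}^\dagger=1+P_{-+}P_{-+}^\dagger$. Its jth term equals the sum of the squared moduli of the entries of $P^{(j)}_{-+}$, times 1+O(σ²b²). By (11), these moduli are

$$\Big|\int_{\text{window }j}X_{nm}e^{i(k_n+k_m)z}dz\Big|+O(\sigma).$$

Since k_n + k_m has a positive derivative in k, the band average of the squared integral is a quadratic form in ζ_± with a kernel bounded by C(1+|z−z′|)⁻³. Each window therefore contributes O(σ²b), and the O(σ) correction changes this by O(σ²b^{1/2}). Restoring the cross terms between different windows costs O(σ²) per window. There are at most 2L/b windows, so

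$$\boxed{\ \int\!\varphi\sum_n\ln\frac1{T_n}\,dk=\int\!\varphi\sum_{n,m}\Big|\int_0^L\!X_{nm}e^{i(k_n+k_m)z}dz\Big|^2dk+O\big(\sigma^2L^{1/2}+\sigma^{9/4}L\big).\ }\tag{20}$$

The leads and the fractional part of L change each x_n, and each inner integral, by O(σ). Since tanh²x ≤ ln cosh²x, the Cauchy–Schwarz inequality bounds their effect by Cσ²L^{1/2}. Thus (20) holds for the actual guide.

The right-hand side is the Born approximation for the effective profile. Equation (20) says that *after band averaging it remains valid for every wall and every length, including the strongly localized regime.* It is at most Cσ²L. Since g/N is at least the geometric mean of the T_n,

$$\int\varphi\,\ln g\,dk\ge\ln N-C\sigma^2L .\tag{21}$$

No wall can block a fixed band in a length much shorter than σ⁻². Attenuation of the order in (15) is possible only on a fraction O(σ) of the band.

### 5.3. Disorder-induced localization

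Divide the wall into cells of length ℓ, with σ ≤ ℓ ≤ 1/k. Let the shape of cell j be a fixed measurable function of (ω_j, ω_{j+1}), where the ω_j are independent and identically distributed. The shape inside a cell is restricted only by (1), so a cell may contain any number of arbitrarily narrow asperities. The lower wall is either the mirror image of the upper one, as in Ref. [10], or the mirror image of an independent copy.

By (i), (ii) and the subadditive ergodic theorem, the limits $\gamma_n=\lim_{L\to\infty}x_n/L$ exist almost surely and are nonrandom. They are the inverse localization lengths, and L⁻¹ ln g → −2γ_N.

The power spectrum of the effective profile is

$$D(q)=\lim_{b\to\infty}\frac1b\Big\langle\Big|\int_0^b\big(\zeta_+-\langle\zeta_+\rangle\big)e^{iqz}dz\Big|^2\Big\rangle\le C\sigma^2\ell .\tag{22}$$

Its existence and the bound are proved in Appendix C. Define the rates

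$$\Gamma^\pm_{nm}=s_{nm}\frac{\pi^4n^2m^2}{w^6k_nk_m}\,D(k_n\pm k_m),$$

where s_{nm} = 2 for independent walls and s_{nm} = 2[1+(−1)^{n+m}] for symmetric ones. Consider the Stratonovich equation

$$da=i\,(dH\circ a+dK\circ\bar a).\tag{23}$$

Here H is Hermitian and K is symmetric. The entries H_{nm} (n < m) and K_{nm} (n ≤ m) are independent circular complex Brownian motions, with mean square moduli Γ⁻_{nm}z and Γ⁺_{nm}z. The diagonal entries H_{nn} are (Γ⁻_{nn})^{1/2} times one further standard real Brownian motion.

Let k be generic. Let σ → 0 along any family of ensembles for which the ratios D(k_n±k_m)/σ²ℓ have limits, those with the plus sign being positive. Let λ₁ ≥ … ≥ λ_N be the N largest Lyapunov exponents of (23), with D taken as σ²ℓ times these limits. Appendix D proves that each λ_n is a strictly positive multiple of σ²ℓ, and that

$$\boxed{\ \gamma_n=\lambda_n[1+o(1)]\quad(n=1,\dots,N),\qquad \sum_n\lambda_n=\frac12\sum_{n,m}\Gamma^+_{nm}.\ }\tag{24}$$

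Here L → ∞ is taken *before* σ → 0. All channels are localized, and they remain coupled apart from the separation by parity. For a symmetric single-mode guide,

$$-\lim_{L\to\infty}\frac{\ln g}{L}=\frac{4\pi^4D(2k_1)}{w^6k_1^2}\,[1+o(1)].\tag{25}$$

The regime of fixed sharpness is obtained by scaling a fixed random pattern by σ in both directions. Formula (C.2) then gives D(q) = σ³[D₀+o(1)], with D₀ independent of q. Whenever D₀ > 0, *all the localization lengths are of exact order σ⁻³*. The estimate 1/(r_cΞ⁴) of Ref. [10] is of order σ⁻¹ in this regime.

Appendix C shows that D₀ > 0 for asperities with independent random heights, at every sharpness. It also gives an explicit example. Let each cell of a flat wall carry, with probability p, an inward semi-elliptic boss of height h and half-base r. For widely spaced bosses,

$$D(0)\simeq\frac{p(1-p)}{\ell}\Big(\frac{\pi rh}{2}\Big)^2\Big(1+\frac hr\Big)^2 .\tag{26}$$

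The last factor is the entire correction to the small-slope theory, in which only the area πrh/2 matters. The result stays finite and nonzero for infinitely sharp fins, r → 0.

## 6. Conclusion

We have shown that a hard wall of small amplitude is a weak perturbation at any slope, so sharpening its asperities closes no channel. Geometric localization does exist, in the form of Bragg reflection. Its largest rate at one frequency is κσ, while its rate averaged over a band is at most of order σ². Anderson localization has a rate of order σ²ℓ, which is σ³ at fixed sharpness. In the sum rule and the localization lengths alike, the wall shape acts only through the effective profile.

These results are asymptotic in σ at fixed N, and they require bounded displacements and Dirichlet walls. They do not cover the immediate vicinity of a mode threshold. For several coupled channels, the individual λ_n are determined by the explicit equation (23), but only their sum has been evaluated in closed form.

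## Appendix A. Properties of the effective potential

**Locality.** The function ψ = (B_Ω − B_{Ω′})f has norm at most Cσ‖f‖. Suppose the guides coincide for |z−s| < t. There ψ is harmonic and vanishes on the walls.

Take $\vartheta=(e^{-\mu|z-s|}-e^{-\mu t})_+$. Testing Δψ = 0 with ϑ²ψ gives ‖∇(ϑψ)‖ = ‖ϑ′ψ‖. The Poincaré inequality in S₊ then gives

$$\frac{\pi}{w+2\sigma}\|\vartheta\psi\|\le\mu\|\vartheta\psi\|+\mu e^{-\mu t}\|\psi\| .$$

Thus $\|1_i(V-V')\|\le C\sigma e^{-\mu t_i}$. The geometric mean of this bound and the block bound from (4) proves (6) for V. The bound for U follows from U − U′ = k⁴(1−k²V)⁻¹(V−V′)(1−k²V′)⁻¹.

**Derivation of Eq. (7).** Let 𝓔(F,F′) = ∫∇F·∇F′, and let Π be the 𝓔-orthogonal projection of H¹₀(S₊) onto H¹₀(Ω). Put W = B_{S₊} − B_Ω and F = B_{S₊}f. Since B_Ωf = ΠF,

$$(f,Wf')=\mathcal E\big((1-\Pi)F,(1-\Pi)F'\big).\tag{A.1}$$

With w₊ = w+2σ, introduce

$$\rho=(w_+^2/4-y^2)/w_+,\qquad \phi=\rho-(2/w_+)B_\Omega1 .$$

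The function ϕ is harmonic in Ω and equals ρ outside Ω, so 0 ≤ ϕ ≤ 2σ.

On the upper wall, ρ = σ − (y−w/2) + O(σ²). A particle released at y = w/2−2σ reaches the lower wall first with probability O(σ). The same holds with the walls exchanged, and hence

$$\phi\big(z,\pm(w/2-2\sigma)\big)=\sigma-\zeta_\pm(z)+O(\sigma^2).\tag{A.2}$$

Take f = χ_n(y)α(z) and f′ = χ_m(y)α′(z), where α and α′ are real functions of unit norm. For now χ_n and R_n refer to the width w₊. Then F = ρθ, where θ = (χ_n/ρ)R_nα is smooth in y and has two square-integrable derivatives in z. Define θ′ likewise.

Since (ρ−ϕ)θ belongs to H¹₀(Ω), we may replace F by ϕθ in (A.1). For ψ ∈ H¹₀(Ω), harmonicity gives 𝓔(ϕ,θψ) = 0, and integration by parts yields

$$\mathcal E(\phi\theta,\psi)=\int\phi\,(2\nabla\theta\cdot\nabla\psi+\psi\Delta\theta).$$

Therefore ‖∇Π(ϕθ)‖ ≤ Cσ. With Θ = ρθθ′, it follows that

$$(f,Wf')=\mathcal E(\phi\theta,\phi\theta')+O(\sigma^2)=\mathcal E(\phi,\phi\theta\theta')+O(\sigma^2)=-\int\phi\,\Delta\Theta+O(\sigma^2).$$

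The second equality drops ∫ϕ²∇θ·∇θ′. The third uses 𝓔(ϕ,(ρ−ϕ)θθ′) = 0.

The layers |y| > w/2−2σ contribute O(σ²) to the last integral. In the remaining strip ϕ is harmonic. Let Θ̃ be the harmonic function in that strip with the boundary values of Θ. Green's formula turns the integral into $-\oint\phi\,\partial_\nu(\Theta-\tilde\Theta)$, where ν is the outward normal.

The Dirichlet-to-Neumann symbols of a strip of half-width d are q tanh qd and q coth qd. After division by 1+q² they belong to H¹(ℝ), so they have integrable Fourier transforms. On the two boundary lines Θ and ∂_z²Θ are O(σ) in L¹, and hence so is ∂_νΘ̃. Also, up to O(σ) in L¹,

$$-\partial_\nu\Theta=\chi_n'\chi_m'(\pm w/2)\,(R_n\alpha)(R_m\alpha').$$

Using (A.2), we obtain

$$W_{nm}=\sum_\pm\chi_n'\chi_m'(\pm w/2)\,R_n(\sigma-\zeta_\pm)R_m+O(\sigma^2).$$

Subtracting this from the same formula for Ω = S, where ζ_± = 0, gives V_{nm}. Returning from the width w₊ to w changes χ_n and R_n by O(σ), and so changes V_{nm} by O(σ²). Finally U = k⁴V + O(σ²), which proves (7).

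## Appendix B. The algebra of the mode amplitudes

By (9) and (10), the uncorrected map a(s) ↦ a(z) has property (i). For |a(s)| = 1 this gives $\|1_jv\|\le Ce^{C\sigma|j-s|}$. Substituting in (10),

$$\|1_j(v-v_a)\|\le C\sigma(1+|j-s|)\,e^{C\sigma|j-s|}.\tag{B.1}$$

For two guides with the same a(s), we have $v-v'=(1-\mathcal K_sU')^{-1}\mathcal K_s(U-U')v$. By (6), their unit-step matrices differ by O(σe^{−ct}), where t is the distance to the set on which the guides differ. Now use the identity

$$M'(z,s)M(z,s)^{-1}-1=\sum_iM'(z,i+1)\big[M'(i+1,i)-M(i+1,i)\big]M(z,i)^{-1}.$$

The outer factors grow only as $e^{C\sigma(z-i)}$, which proves the one-sided form of (ii). Applying it and its mirror image to the two halves of [s,z] proves the two-sided form.

To obtain (iii), integrate (9) over the window. By (B.1), replacing v by v_a costs O(σ²b²). The remainder in (7) has blocks bounded by $C\min(\sigma^2,\sigma e^{-c|i-j|})$, so it contributes O(σ²b|ln σ|).

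In the main term, $k^2R_me^{\pm ik_mz}=e^{\pm ik_mz}$. The operator k²R_n acts on $e^{-ik_nz}$ restricted to the window. It reproduces this function up to terms that decay exponentially away from the two ends, and these terms give β_±.

It remains to make the map symplectic. Since U is symmetric, the following form of two solutions v, ṽ of (5) has zero derivative in s:

$$\int(v\,\partial_z\tilde v-\tilde v\,\partial_zv)\big|_{z=s}dy+(1_{<s}v,U1_{>s}\tilde v)-(1_{<s}\tilde v,U1_{>s}v).$$

In the first term the propagating modes contribute $-4\operatorname{Im}\sum_n\bar a_n\tilde a_n$, whose matrix we call J. The evanescent modes contribute O(σ²), by (10). The other two terms are O(σ). By (7) and (B.1) they are linear in ζ_±, with kernels decaying exponentially away from s, up to O(σ²ln²σ).

Let J_s be the matrix of the whole form, and define $C_s=(J^{-1}J_s)^{1/2}$ by its power series. Antisymmetry of J and J_s implies $C_s^TJ=JC_s$, so $C_s^TJC_s=J_s$. The map therefore preserves J in the amplitudes C_s a(s).

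The matrix C_s is 1+O(σ) and depends on distant parts of the wall exponentially weakly. This change of amplitudes preserves (i) and (ii), and in (iii) it only modifies β_±.

## Appendix C. Correlation properties of the effective profile

Write ζ for ζ₊. We use the standard martingale decomposition $\zeta-\langle\zeta\rangle=\sum_j\zeta^{(j)}$, where

$$\zeta^{(j)}=\langle\zeta\,|\,\omega_i,\ i\le j\rangle-\langle\zeta\,|\,\omega_i,\ i<j\rangle .$$

Changing ω_j alters only two cells, and affects only those Brownian paths that reach them. The second probability bound of Section 2 gives

$$|\zeta^{(j)}(z)|\le\frac{C\sigma}{1+(z/\ell-j)^2}.\tag{C.1}$$

For a nonrandom f, the martingale differences $\int f\zeta^{(j)}dz$ have nonrandom bounds. By the Cauchy–Schwarz inequality, the squares of these bounds sum to at most Cσ²ℓ‖f‖². Azuma's inequality then shows that every $L^p$ norm (p < ∞) of $I(f)=\int f(\zeta-\langle\zeta\rangle)dz$ is at most $C_p\sigma\ell^{1/2}\|f\|$.

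Let f be $e^{iqz}$ restricted to a window of length b made of whole cells. By (C.1), I(f) differs from the sum of $\int_{\mathbb R}\zeta^{(j)}e^{iqz}dz$ over these cells by a term of mean square O(σ²ℓ²). The summands are mutually orthogonal, so the limit (22) exists and equals

$$D(q)=\frac1\ell\Big\langle\Big|\int\zeta^{(0)}(z)e^{iqz}dz\Big|^2\Big\rangle\le C\sigma^2\ell .\tag{C.2}$$

Take two such functions f, f′, with fixed q, q′ in [−2k,2k], and let b → ∞. If the windows coincide and q′ = −q, then ⟨I(f)I(f′)⟩ = bD(q) + o(σ²ℓb). If the windows are disjoint, this average is o(σ²ℓb). It is also o(σ²ℓb) if q+q′ ≠ 0, because |q+q′|ℓ ≤ 4 makes the geometric sum over the cells O(1/ℓ).

For a scaled pattern, (C.1), (C.2) and dominated convergence give D(q)/σ³ → D₀.

To check positivity, let the displacement be $\sigma\sum_j\omega_j\psi(z/r_c-j)$. Here ψ ≥ 0 is continuous, compactly supported and nonzero, and the heights ω_j are bounded and nondegenerate. Grouping the asperities into cells puts this in the form of Section 5.3.

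The harmonic extension of the displacement, minus y − w/2, is positive inside the domain and zero on the wall. By the strong maximum principle it increases strictly when the domain is enlarged. The conditional mean of ∫ζ⁽⁰⁾dz, given one height from cell 0, is thus strictly increasing in that height. Hence D₀ > 0.

For a single boss, the Joukowski transformation gives the conformal map of the domain onto a half-plane as Z + h(r+h)/(2Z) + …. The dipole term gives ∫ζ dz = −πh(r+h)/2. As the other bosses recede, dominated convergence in (C.2) yields (26).

## Appendix D. The averaging of the transfer matrix product

For symmetric walls, the following argument is applied to each parity block separately.

**Choice of windows.** Choose a multiple b of ℓ with ln²σ ≤ b ≤ C ln²σ, such that the 2N numbers $e^{\pm ik_nb}$ are separated from one another by a constant. To do so, start from a multiple of ℓ just above ln²σ. By Dirichlet's approximation theorem, a bounded multiple of it brings all these numbers close to 1. Then add a multiple of ℓ lying in [1/(2k), 1/k].

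Put ε² = σ²ℓb and $\Phi=\operatorname{diag}(e^{ik_nb})$. The matrices $Z_j=\Phi^j\ln M((j+1)b,jb)\,\Phi^{-j}$ form a stationary sequence, and Z_j = O(σb). Let δ_j = Z_j − ⟨Z_j⟩.

The remainder in (11) is o(ε), because ℓ ≥ σ. So is the quadratic term in the expansion of the logarithm. By Appendix C, the fluctuation of the β-terms is O(σℓ^{1/2}) = o(ε).

For generic k, the frequencies k_n − k_m (n < m) and k_n + k_m (n ≤ m) are all different. Appendix C then gives three facts:

1. ⟨|δ_j|³⟩ ≤ Cε³.
2. The covariance of δ_j equals that of the noise in (23) over the length b, up to o(ε²).
3. The covariance of δ_j with δ_{j−1} is o(ε²).

**Removal of the mean.** The symplectic matrix $\Phi e^{\langle Z\rangle}$ is close to Φ, whose eigenvalues are simple. Its spectrum is invariant under reflection in the unit circle, so its eigenvalues stay on that circle. Therefore $\Phi e^{\langle Z\rangle}=\Lambda\tilde\Phi\Lambda^{-1}$, where Φ̃ is a diagonal phase matrix and Λ = 1+O(σb) is symplectic.

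The matrices $G_j=\tilde\Phi^{-j}\Lambda^{-1}\Phi^jM(jb,0)\Lambda$ have the same Lyapunov exponents as M, and they satisfy

$$G_{j+1}=e^{Y_j}G_j,\qquad Y_j=\tilde\Phi^{-j}\Lambda^{-1}\ln\big(e^{-\langle Z\rangle}e^{Z_j}\big)\Lambda\tilde\Phi^j .$$

The logarithm equals a nonrandom linear map 1+O(σb) applied to δ_j, plus O(σb|δ_j|²). Thus ⟨Y_j⟩ = o(ε²). The law of the noise in (23) is invariant under conjugation by diagonal phases, so facts 1–3 hold for Y_j as well.

**One step.** Let E_α be a basis of right-invariant derivatives on the group. Let F be a function whose derivatives of orders one to four are bounded. With summation over α and β, Taylor's formula gives

$$F(G_{j+1})-F(G_j)=Y_j^\alpha E_\alpha F(G_{j-1})+\big(Y_{j-1}^\beta+\tfrac12Y_j^\beta\big)Y_j^\alpha E_\beta E_\alpha F(G_{j-2})+\text{cubic terms}.$$

In each displayed term, a full window separates the factors Y from the argument of F. Cut this window in the middle, and for each of the two factors resample the wall on the far side of the cut. By (ii), this makes them independent at a cost O(e^{−cb}), which is smaller than any power of σ.

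If 𝓛 is the generator of (23), we obtain, uniformly in j ≥ 2,

$$\langle F(G_{j+1})-F(G_j)\rangle=b\langle\mathcal LF(G_j)\rangle+o(\varepsilon^2).\tag{D.1}$$

Let G(t) be the matrix solution of (23), and put F_t(G) = ⟨F(G(t)G)⟩. Fix τ > 0. For σ²ℓt ≤ τ the derivatives of F_t are uniformly bounded, because all moments of G(t)^{±1} are. In particular F_{t+b} = F_t + b𝓛F_t + O(ε⁴).

Equation (D.1) now gives ⟨F_t(G_{j+1})⟩ = ⟨F_{t+b}(G_j)⟩ + o(ε²). Iterating this l = ⌊τ/ε²⌋ times,

$$\langle F(G_{j+l})\rangle=\langle F_{lb}(G_j)\rangle+o(1),\tag{D.2}$$

again uniformly in j.

**Lyapunov exponents.** We use the following result (Ref. [19], Part A, Chapter IV). Consider independent, identically distributed symplectic matrices with an integrable logarithmic norm, whose support generates a semigroup containing an open set. Their N largest exponents are distinct and positive. For each m ≤ N there is a unique stationary measure on isotropic m-planes, and the volume in every such plane grows at the sum of the m largest exponents. Uniqueness of the measure on this compact space makes the mean growth rate converge uniformly in the initial plane.

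Since all Γ⁺_{nm} are positive, the noise in (23) spans the maps a ↦ Kā with K symmetric. These generate the whole symplectic Lie algebra. By Hörmander's theorem, G(t) has a smooth density, so the quoted result applies.

Let F(G) be the average of ln‖G(u₁∧…∧u_m)‖, where u₁,…,u_m are the first m columns of a Haar-distributed unitary matrix, viewed as vectors of ℝ^{2N}. They span an isotropic plane. The derivatives of F are bounded, being averages of smooth functions on a compact Grassmannian.

By the polar decomposition, F differs by a bounded amount from the logarithm of the product of the m largest singular values of G. Here we use that the logarithm of the modulus of a nonzero real-analytic function on U(N) is integrable. Consequently ⟨F(G_j)⟩/jb → γ₁+…+γ_m.

The quoted result gives, uniformly in G,

$$F_t(G)-F(G)=t\,\big[\lambda_1+\dots+\lambda_m+\sigma^2\ell\;o(1)\big]\qquad\text{as }\sigma^2\ell t\to\infty .$$

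Insert this in (D.2) and sum over consecutive groups of l windows. Let j → ∞, then σ → 0, and finally τ → ∞. We obtain γ₁+…+γ_m = λ₁+…+λ_m + o(σ²ℓ) for every m, which is the first part of (24).

For the second part, write G(t) in blocks as in Section 5.2 and put ϱ = P₊₋P₋₋⁻¹. In Stratonovich form,

$$d\ln\det P_{--}=-i\operatorname{Tr}(d\bar H+d\bar K\,\varrho),\qquad d\varrho=i\,(dK+dH\,\varrho+\varrho\,d\bar H+\varrho\,d\bar K\,\varrho).$$

The only Itô correction in the first equation comes from pairing $d\bar K$ with dK, and it equals ½ΣΓ⁺_{nm} dz. Since |det P₋₋| = ∏ cosh x_n, this proves the sum formula in (24).
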